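\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\fd{\mathfrak d}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\bOm{\overline{\Omega}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sgn{sgn}

\begin{document}

\title{A short proof of the flow tree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the flow tree formula for Donaldson--Thomas invariants of quivers with potentials, conjectured by Alexandrov and Pioline and first proved by Arg\"uz and Bousseau. The proof covers the general form of the formula for consistent scattering diagrams, and it treats perturbations of the skew-symmetric form and of the stability parameter at the same time. Its tools are the Baker--Campbell--Hausdorff formula and linear projections.
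\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Donaldson--Thomas (DT) invariants count semistable objects in three-dimensional Calabi--Yau categories, of which quivers with potentials supply the most accessible examples. They depend on a stability parameter, and this dependence is governed by the wall-crossing formula of Joyce--Song and Kontsevich--Soibelman \cite{JS,KS08}.

Wall-crossing determines all DT invariants of a quiver with potential from its \emph{attractor invariants}, but only recursively. Alexandrov and Pioline \cite{AP} conjectured a closed solution of the recursion as a sum over binary trees, the \emph{flow tree formula}. Arg\"uz and Bousseau \cite{AB} proved it through a geometric study of scattering diagrams. In this paper we give a much shorter proof of their theorem, in its full generality.

\subsection{Background}
Let $(Q,W)$ be a quiver with potential, without oriented $2$-cycles, with vertex set $Q_0$ and with $a_{ij}$ arrows from $i$ to $j$. Put $N=\Z^{Q_0}$, $N^+=\Z_{\geq0}^{Q_0}\setminus\{0\}$, $M_\R=\Hom(N,\R)$, and
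\[
\langle m,n\rangle=\sum_{i,j\in Q_0}(a_{ij}-a_{ji})m_in_j\,.
\]
For $\gamma\in N^+$, a point $\theta$ of the hyperplane $\gamma^\perp\subset M_\R$ is \emph{$\gamma$-generic} if the only elements of $N$ on which it vanishes are collinear with $\gamma$. Such a point defines a refined DT invariant $\Omega^\theta_\gamma(y,t)$, recalled in \S\ref{sec:DT}, and a rational DT invariant
\[
\bOm^\theta_\gamma=\sum_{\substack{k\geq 1,\ n\in N^+\\ kn=\gamma}}\frac1k\,\frac{y-y^{-1}}{y^k-y^{-k}}\,\Omega^\theta_n(y^k,t^k)\in\Q(y,t)\,.
\]
The rational attractor invariant $\bOm^*_\gamma$ is the value of $\bOm^\theta_\gamma$ at $\gamma$-generic points close to the \emph{attractor point} $\langle\gamma,-\rangle$. Wall-crossing leads to an expansion
\begin{equation}\label{eq:expansion}
\bOm^\theta_\gamma=\sum_{\Gamma=\{\gamma_1,\dots,\gamma_r\}}\frac{F^\theta_r(\gamma_1,\dots,\gamma_r)}{|\Aut\Gamma|}\prod_{i=1}^r\bOm^*_{\gamma_i}\,.
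\end{equation}
Here $\Gamma$ runs over the multisets of elements of $N^+$ with sum $\gamma$, and $|\Aut\Gamma|=\prod_n m_\Gamma(n)!$, where $m_\Gamma(n)$ is the multiplicity of $n$ in $\Gamma$. The coefficients $F^\theta_r$ are universal: they are characterized by the validity of \eqref{eq:expansion} for every solution of the wall-crossing formula. We derive \eqref{eq:expansion} in the course of the proof.

\subsection{Main result: the flow tree formula}\label{sec:main}
Fix a $\gamma$-generic $\theta$ and a decomposition $\gamma=\gamma_1+\dots+\gamma_r$ in $N^+$. Let $I=\{1,\dots,r\}$, let $\cN$ be the lattice with basis $(e_i)_{i\in I}$, and let $\cM_\R=\Hom(\cN,\R)$. For $J\subset I$ we write $e_J=\sum_{j\in J}e_j$ and $\gamma_J=\sum_{j\in J}\gamma_j$. Define a skew-symmetric form $\eta$ on $\cN$ and a point $\alpha\in e_I^\perp\subset\cM_\R$ by
\[
\eta(e_i,e_j)=\langle\gamma_i,\gamma_j\rangle\,,\qquad \alpha(e_i)=\theta(\gamma_i)\,.
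\]
A \emph{split} of $J\subset I$ is an unordered pair $\{K,L\}$ of non-empty sets with $J=K\sqcup L$. We call it \emph{effective} if $\eta(e_K,e_L)\neq0$.

A \emph{binary tree} on $J$ is a rooted tree with leaves labeled bijectively by $J$, in which the root has one child and each interior vertex $v$ has two children $v',v''$. Trees are taken up to isomorphism, and the order of the children is not part of the data. We write $p(v)$ for the parent of $v$, $J_v$ for the set of labels at or below $v$, and $e_v=e_{J_v}$. Let $\cT_J$ be the set of binary trees on $J$ such that the split $\{J_{v'},J_{v''}\}$ is effective at every interior vertex $v$.

Let $\beta\in e_I^\perp$ and let $\omega$ be a real skew-symmetric form on $\cN$. The pair $(\beta,\omega)$ is a \emph{small perturbation} of $(\alpha,\eta)$ if
\begin{align}
\omega(e_K,e_L)\,\eta(e_K,e_L)&>0 &&\text{for every effective split $\{K,L\}$ of every $J\subset I$,}\label{eq:small1}\\
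\beta(e_K)\,\alpha(e_K)&>0 &&\text{for every effective split $\{K,L\}$ of $I$.}\label{eq:small2}
\end{align}
These conditions define a neighborhood of $(\alpha,\eta)$. Indeed, in \eqref{eq:small2} the vector $\gamma_K$ is not collinear with $\gamma$, so $\alpha(e_K)\neq0$.

The \emph{discrete attractor flow} on $T\in\cT_I$ assigns the point $\theta_{T,v}=\beta$ to the root, and the point
\begin{equation}\label{eq:flow}
\theta_{T,v}=\theta_{T,p(v)}-\frac{\theta_{T,p(v)}(e_{v'})}{\omega(e_v,e_{v'})}\,\omega(e_v,-)
\end{equation}
to an interior vertex $v$. The perturbation is \emph{generic} if $\theta_{T,p(v)}(e_{v'})\neq0$ for all $T\in\cT_I$ and all interior $v$. In this case we put
\begin{equation}\label{eq:epsilon}
\epsilon^{\beta,\omega}_{T,v}=-\frac{\sgn\theta_{T,p(v)}(e_{v'})+\sgn\omega(e_{v'},e_{v''})}{2}\,.
\end{equation}
Finally, for $k\in\Z$ let $\kappa(k)=(-1)^k(y^k-y^{-k})/(y-y^{-1})$.

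\begin{theorem}\label{thm:main}
For every small generic perturbation $(\beta,\omega)$ of $(\alpha,\eta)$, we have
\[
F^\theta_r(\gamma_1,\dots,\gamma_r)=\sum_{T\in\cT_I}\ \prod_{v\ \mathrm{interior}}\epsilon^{\beta,\omega}_{T,v}\,\kappa\big(\eta(e_{v'},e_{v''})\big)\,.
\]
\end{theorem}

The case $\beta=\alpha$ is the flow tree formula \cite[Theorems 1.1 and 5.5]{AB}. The case $\omega=\eta$ is the variant conjectured by Mozgovoy \cite{Moz} and proved in \cite[Theorems 1.2 and 5.6]{AB}. The smallness and genericity conditions in those statements imply ours, and the additional trees allowed there have a factor $\kappa(0)=0$. Small generic perturbations of both kinds exist by Lemma~\ref{lem:generic}. The formula for scattering diagrams \cite[Theorems 4.22 and 4.24]{AB} is Theorem~\ref{thm:scattering} below.

\subsection{Structure of the proof}
A consistent scattering diagram is encoded by one element $g$ of a nilpotent group. Each point $\theta$, generic or not, gives a factorization $g=g_+g_0g_-$, and we work throughout with the components $\Phi_n(\theta)$ of $\log g_0$. The Baker--Campbell--Hausdorff (BCH) formula shows that $\Phi_n(\theta)$ is a universal Lie polynomial in the initial data, and it gives two rules for varying $\theta$.

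We first assume that only the degrees $e_J$ occur. As in \cite{AP,AB}, we move the stability parameter along a half-line and add up the jumps of $\Phi$. The main simplification is to fix $\omega$ and to prove the formula only for a \emph{general starting point}. For fixed $\omega$, each step of the flow is a linear projection, so it sends general points to general points. The induction therefore closes at once, and only two-term decompositions occur. The given starting point is recovered at the very end, because both sides of the formula are locally constant. This replaces the embedded trees of \cite[\S4.3]{AB}, together with the surgeries on trees used there to exclude triple intersections and to apply the induction hypothesis. It also proves both versions of the formula together.

We then adjoin square-zero variables to reduce the general case to the previous one. The resulting Lie algebra is graded both by $N$ and by $\cN$, and the factorization of a group element is the same for the two gradings. This observation replaces the transport of scattering diagrams between lattices in \cite[\S4.2]{AB}. We also have no need for the order-by-order construction of scattering diagrams used in \cite[\S3.3]{AB}.

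We use no result of \cite{AB}. Apart from the BCH formula, we quote only two results, both of which are also inputs of \cite{AB}: the dictionary between scattering diagrams and group elements (Proposition~\ref{prop:dictionary}), and the wall-crossing formula for DT invariants (Theorem~\ref{thm:wcf}).

\subsection{Related work}

\subsubsection{Flow trees}
Flow trees originate in the work of Denef \cite{Denef} and Manschot \cite{Manschot} on multi-centered black holes. The discrete flow and its relation to primitive wall-crossing are taken from \cite{AP}. The closest work to ours is \cite{AB}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. The plan of passing to the lattice $\cN$ and following half-lines there is due to its authors; our contribution is the way in which both steps are carried out. Mozgovoy \cite{Moz} proved a different expression for the coefficients $F_r^\theta$, the attractor tree formula, which involves non-binary trees and an associative product.

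\subsubsection{Factorizations}
The description of scattering diagrams and of their initial data by factorizations is due to Kontsevich and Soibelman \cite{KS14}; see also \cite[\S3]{Bridgeland} and \cite[\S1]{GHKK}. The refinement of one factorization by another, used in Lemma~\ref{lem:rules}, belongs to this theory and is spelled out by Mou \cite[\S2.1]{Mou}. The fact that attractor invariants can be read off at the attractor point itself appears in \cite{MP,Moz}. Thus \S\ref{sec:scattering} consists of standard material, arranged for our purpose.

\subsubsection{Square-zero variables}
The use of square-zero variables to reduce scattering to two-term interactions goes back to Gross, Pandharipande and Siebert \cite{GPS}. The Lie algebra $\fh$ in the proof of Theorem~\ref{thm:scattering} is that of \cite[Definition 4.1]{AB}, written in terms of such variables.

\subsection{Plan of the paper}
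In \S\ref{sec:trees} we rewrite the flow in terms of projections. In \S\ref{sec:scattering} we establish the properties of the functions $\Phi_n$. We prove the flow tree formula for scattering diagrams in \S\ref{sec:proof}, and deduce Theorem~\ref{thm:main} in \S\ref{sec:DT}.

\section{Trees and flows}\label{sec:trees}

In \S\ref{sec:projections} we describe one step of the flow, and in \S\ref{sec:treemap} we introduce the flow tree map. We keep the notation of \S\ref{sec:main}, but allow $\eta$ to be real-valued. We fix a form $\omega$ satisfying \eqref{eq:small1}.

A statement holds for \emph{general} $x$ in a real vector space if it holds outside finitely many linear hyperplanes. If $f$ is a linear surjection and a statement holds for general points of the target, then it holds at $f(x)$ for general $x$.

\subsection{The flow as a sequence of projections}\label{sec:projections}
For non-empty $J\subset I$, let $V_J$ be the space of real linear forms on $\bigoplus_{j\in J}\Z e_j$ which vanish on $e_J$. We denote restriction to this sublattice by $|_J$, and put
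\[
u_J=\omega(e_J,-)|_J\in V_J\,.
\]
For a split $\{K,L\}$ of $J$, the hyperplane $\{x\in V_J\mid x(e_K)=0\}$ is $V_K\oplus V_L$. If the split is effective, then $u_J(e_K)=-\omega(e_K,e_L)\neq0$, and the projection of $V_J$ onto this hyperplane along $u_J$ is
\begin{equation}\label{eq:projection}
\pi_{K,L}(x)=x+\frac{x(e_K)}{\omega(e_K,e_L)}\,u_J\,.
\end{equation}

\begin{lemma}\label{lem:projection}
Let $\{K,L\}$ be an effective split of $J$, and write $w=\pi_{K,L}(x)$ for $x\in V_J$.
\begin{enumerate}
\item[(i)] The linear maps $x\mapsto w|_K\in V_K$ and $x\mapsto w|_L\in V_L$ are surjective.
\item[(ii)] For general $x$, we have $w(e_S)\neq0$ for all $S\subset J$ other than $\emptyset$, $K$, $L$, $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\pi_{K,L}$ is $V_K\oplus V_L$, which gives (i). In (ii), the set $S$ meets one of $K$, $L$ in a non-empty proper subset. Hence evaluation at $e_S$ is a non-zero linear form on $V_K\oplus V_L$.
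\end{proof}

Given $T\in\cT_J$ and $x\in V_J$, define a point $x_v\in V_{J_v}$ for each non-root vertex $v$ by setting $x_v=x$ at the child of the root and
\[
(x_{v'},x_{v''})=\pi_{J_{v'},J_{v''}}(x_v)
\]
at each interior vertex. For $J=I$ and $x=\beta$, a comparison of \eqref{eq:flow} with \eqref{eq:projection} shows inductively that $x_v=\theta_{T,p(v)}|_{J_v}$. In particular, the flow does not depend on the order of the children.

\subsection{The flow tree map}\label{sec:treemap}
For an effective split $\{K,L\}$ of $J$ and $x\in V_J$ with $x(e_K)\neq0$, put
\[
\epsilon_{K,L}(x)=-\frac{\sgn x(e_K)+\sgn\omega(e_K,e_L)}{2}=-\epsilon_{L,K}(x)\,.
\]
The sign \eqref{eq:epsilon} is then $\epsilon_{J_{v'},J_{v''}}(x_v)$. For any $J$, we call $(x,\omega)$ \emph{generic} if $x_v(e_{v'})\neq0$ for all $T\in\cT_J$ and all interior $v$.

\begin{definition}
Let $(X_j)_{j\in J}$ be elements of a Lie algebra, and let $(x,\omega)$ be generic. For $T\in\cT_J$, put $X_v=X_j$ at the leaf labeled $j$, and
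\[
X_v=\epsilon_{J_{v'},J_{v''}}(x_v)\,[X_{v'},X_{v''}]
\]
at each interior vertex. This expression is symmetric in $v'$ and $v''$. The \emph{flow tree map} $A_J^{x,\omega}\big((X_j)_{j\in J}\big)$ is the sum over $T\in\cT_J$ of the element $X_v$ at the child of the root.
\end{definition}

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(i)] The points $x\in V_J$ such that $(x,\omega)$ is generic form the complement of finitely many hyperplanes, on which $A_J^{x,\omega}$ is locally constant.
\item[(ii)] The forms $\omega$ such that $(\alpha,\omega)$ is generic are open and dense among those satisfying \eqref{eq:small1}.
\end{enumerate}
\end{lemma}

Part (ii), which is analogous to \cite[Proposition 2.18]{AB}, serves only to show that the case $\beta=\alpha$ of Theorem~\ref{thm:main} is not vacuous.

\begin{proof}
(i) By Lemma~\ref{lem:projection}(i), each map $x\mapsto x_v$ is a linear surjection onto $V_{J_v}$. So each $x\mapsto x_v(e_{v'})$ is a non-zero linear form, and $A_J^{x,\omega}$ depends on $x$ only through the signs of these forms.

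(ii) Take $x=\alpha$. It suffices to show that each $x_v(e_{v'})$, which is a rational function of $\omega$, is not identically zero. Let $\{K,L\}$ be the split at the child of the root, so that $\alpha(e_K)\neq0$. If $v$ is this child, we are done. Otherwise, say $J_v\subset K$. Fix $l\in L$ and a small $\sigma\in V_K$, and let $\omega$ be the skew-symmetric form obtained from $\eta$ by adding $\sigma(e_k)$ to $\eta(e_l,e_k)$ for all $k\in K$. This changes neither $\omega(e_K,e_L)$ nor the restriction of $\omega$ to $K$, and it adds $\sigma$ to $u_I|_K$. As $\sigma$ varies, $\pi_{K,L}(\alpha)|_K$ therefore sweeps out an open subset of $V_K$. By (i) applied to $K$, we get $x_v(e_{v'})\neq0$ for some $\sigma$.
\end{proof}

If $J=\{j\}$, then $A_J^{x,\omega}=X_j$. If $|J|\geq2$ and $x$ is general, sorting the trees by their first split gives
\begin{equation}\label{eq:recursion}
A_J^{x,\omega}=\sum_{\{K,L\}\ \mathrm{effective}}\epsilon_{K,L}(x)\,\big[A_K^{w|_K,\omega},A_L^{w|_L,\omega}\big]\,,\qquad w=\pi_{K,L}(x)\,,
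\end{equation}
where we have omitted the arguments $X_j$.

\section{Scattering diagrams}\label{sec:scattering}

We define the functions $\Phi_n$ in \S\ref{sec:factor}, express them through initial data in \S\ref{sec:initial}, and study their dependence on the stability parameter in \S\ref{sec:rules}.

In this section $N=\Z^\ell$, $N^+=\Z_{\geq0}^\ell\setminus\{0\}$ and $M_\R=\Hom(N,\R)$, and $\langle-,-\rangle$ is any real skew-symmetric form on $N$. For $m,n\in N^+$ we write $m<n$ if $n-m\in N^+$. Let $\fg=\bigoplus_{n\in N^+}\fg_n$ be a graded Lie algebra over $\Q$ with finite support, that is, with $\fg_n=0$ for all but finitely many $n$. It is nilpotent, so the BCH formula defines a group $G=\exp\fg$.

\subsection{Factorizations and consistent scattering diagrams}\label{sec:factor}
A map $\xi\mapsto\zeta$ from $\fg$ to itself is \emph{triangular} if each $\zeta_n-\xi_n$ is given by a rational Lie polynomial of total degree $n$ in the components $\xi_m$, $m<n$. Solving for $\xi_n$ by induction on $n$, we see that a triangular map is bijective. Its inverse is triangular, and the polynomial of the inverse in degree $n$ depends only on the given polynomials in degrees $\leq n$.

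For $\theta\in M_\R$, let $\fg^\theta_+$, $\fg^\theta_0$, $\fg^\theta_-$ be the subalgebras spanned by the $\fg_n$ with $\theta(n)$ positive, zero and negative respectively.

\begin{lemma}\label{lem:factor}
Every $g\in G$ has a unique factorization $g=g_+g_0g_-$ with $g_\bullet\in\exp\fg^\theta_\bullet$. For $n\in N^+$ with $\theta(n)=0$, the component
\[
\Phi_n(\theta):=(\log g_0)_n\in\fg_n
\]
is the sum of $(\log g)_n$ and a Lie polynomial of total degree $n$ in the $(\log g)_m$, $m<n$. This polynomial depends only on $n$ and on the signs, in $\{+,0,-\}$, of the numbers $\theta(m)$ with $m<n$.
\end{lemma}

\begin{proof}
Write $\zeta\in\fg$ as $\zeta_++\zeta_0+\zeta_-$ with $\zeta_\bullet\in\fg^\theta_\bullet$. By the BCH formula, the map $\zeta\mapsto\log(e^{\zeta_+}e^{\zeta_0}e^{\zeta_-})$ is triangular, and its polynomial in degree $n$ depends only on the stated signs. Now invert this map.
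\end{proof}

The hyperplanes $n^\perp$ with $\fg_n\neq0$ cut $M_\R$ into closed cones, and the cones of codimension one are the \emph{walls}. A \emph{scattering diagram} $\phi$ attaches to each wall $\fd$ an element $\phi(\fd)$ of the sum of those $\fg_n$ with $\fd\subset n^\perp$. Consider a path whose endpoints lie on no wall and which meets walls only transversally, in their relative interiors. Its \emph{path-ordered product} has a factor $\exp(\pm\phi(\fd))$ for each crossing of a wall $\fd\subset n^\perp$, $n\in N^+$. Later crossings are written on the left, and the sign is $+$ when $\theta(n)$ decreases. The diagram is \emph{consistent} if this product depends only on the endpoints. In that case, let $g_\phi\in G$ be the product along a path from a point positive on $N^+$ to a point negative on $N^+$.

\begin{proposition}[{\cite[Theorem 2.1.6]{KS14}, \cite[Lemma 3.1 and Proposition 3.3]{Bridgeland}}]\label{prop:dictionary}
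The map $\phi\mapsto g_\phi$ is a bijection from consistent scattering diagrams to $G$. If $\theta$ lies in the relative interior of a wall $\fd$, then $\exp\phi(\fd)$ is the middle factor of $g_\phi$ at $\theta$.
\end{proposition}

To see the second statement, compute $g_\phi$ along a line $\theta-s\delta$, with $\delta$ a generic form positive on $N^+$. The crossings with $s>0$ contribute elements of $\exp\fg^\theta_+$, and those with $s<0$ contribute elements of $\exp\fg^\theta_-$. In particular, for $g=g_\phi$ we have $\phi(\fd)_\gamma=\Phi_\gamma(\theta)$ whenever $\theta\in\fd$ is $\gamma$-generic.

\subsection{Initial data and universality}\label{sec:initial}

\begin{definition}
The \emph{initial data} of $g\in G$ are the elements $\Phi^*_n=\Phi_n(\langle n,-\rangle)\in\fg_n$, for $n\in N^+$.
\end{definition}

\begin{proposition}\label{prop:universal}
\begin{enumerate}
\item[(i)] Every family $(Y_n)\in\bigoplus_n\fg_n$ is the family of initial data of a unique $g\in G$.
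\item[(ii)] Let $\gamma\in N^+$ and $\theta\in\gamma^\perp$. There are rational Lie polynomials $P^\theta_\Gamma$, indexed by the multisets $\Gamma$ with sum $\gamma$ and independent of $\fg$ and $g$, such that $P^\theta_\Gamma$ is homogeneous of degree $m_\Gamma(n)$ in the variable indexed by $n$, and
\begin{equation}\label{eq:universal}
\Phi_\gamma(\theta)=\sum_\Gamma P^\theta_\Gamma\big((\Phi^*_n)_n\big)\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:factor}, the map $\log g\mapsto(\Phi^*_n)_n$ is triangular, with polynomials depending only on $\langle-,-\rangle$. This gives (i). For (ii), substitute its inverse into the expression for $\Phi_\gamma(\theta)$ in Lemma~\ref{lem:factor}, and sort the monomials by multidegree.
\end{proof}

\begin{remark}\label{rem:compare}
Our initial data are those of \cite[Definition 3.7]{AB}. There one first discards the components of $\log g_0$ in degrees not collinear with $n$, which does not affect the component of degree $n$. By (i), the identity \eqref{eq:universal} determines each $P^\theta_\Gamma$ as a function on $\fg$. For a $\gamma$-generic point $\theta$ of a wall $\fd$, this function is therefore the map denoted by $F_\Gamma^{\fg,\fd}$ in \cite{AB}.
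\end{remark}

\subsection{Two wall-crossing rules}\label{sec:rules}

\begin{lemma}\label{lem:rules}
Let $g\in G$, $n\in N^+$ and $\theta,\theta'\in n^\perp$.
\begin{enumerate}
\item[(i)] If $\theta(m)\theta'(m)>0$ for every $m<n$ with $[\fg_m,\fg_{n-m}]\neq0$, then $\Phi_n(\theta')=\Phi_n(\theta)$.
\item[(ii)] Suppose that $\theta$ vanishes on exactly two elements $<n$, namely $m$ and $n-m$. If $\theta'$ is close enough to $\theta$ and $\theta'(m)\neq0$, then
\[
\Phi_n(\theta')=\Phi_n(\theta)-\tfrac12\sgn\theta'(m)\,\big[\Phi_m(\theta),\Phi_{n-m}(\theta)\big]\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\theta'$ is close enough to $\theta$ that $\fg^\theta_\pm\subset\fg^{\theta'}_\pm$. Let $g=g_+g_0g_-$ be the factorization at $\theta$. Apply Lemma~\ref{lem:factor} to the Lie algebra $\fg^\theta_0$ to factor $g_0=e^ae^ce^b$ at $\theta'$. Then
\[
g=(g_+e^a)\,e^c\,(e^bg_-)
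\]
is the factorization of $g$ at $\theta'$. As $\theta'(n)=0$, we have $a_n=b_n=0$ and $\Phi_n(\theta')=c_n$. By the BCH formula, $\Phi_n(\theta)-c_n$ is a sum of brackets of elements of $\fg^\theta_0$.

(i) At each point $\theta''$ of the segment from $\theta$ to $\theta'$, all brackets of degree $n$ in $\fg_0^{\theta''}$ vanish by assumption. By the previous paragraph, $\Phi_n$ is locally constant on the segment, and hence constant.

(ii) The formula is unchanged if we exchange $m$ and $n-m$, so we may assume $\theta'(m)>0$. The only components of $a,b,c$ in degrees $\leq n$ are then $a_m$, $b_{n-m}$ and $c_n$. The vectors $m$ and $n-m$ are linearly independent, since $\theta'$ has opposite signs on them. Hence the BCH formula gives $\Phi_m(\theta)=a_m$, $\Phi_{n-m}(\theta)=b_{n-m}$ and $\Phi_n(\theta)=c_n+\frac12[a_m,b_{n-m}]$.
\end{proof}

\section{The flow tree formula for scattering diagrams}\label{sec:proof}

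We treat Lie algebras supported in the degrees $e_J$ in \S\ref{sec:squarefree}, and arbitrary ones in \S\ref{sec:general}.

\subsection{The square-free case}\label{sec:squarefree}
We apply \S\ref{sec:scattering} to the lattice $\cN$ with the form $\eta$.

\begin{proposition}\label{prop:squarefree}
Let $\fh=\bigoplus_{\emptyset\neq J\subset I}\fh_{e_J}$ be a graded Lie algebra in which $[\fh_{e_K},\fh_{e_L}]=0$ whenever $\eta(e_K,e_L)=0$. Let $h\in\exp\fh$ have initial data $\Phi^*_{e_j}=X_j$ for $j\in I$, and $\Phi^*_{e_J}=0$ for $|J|\geq2$. Then, for every small generic perturbation $(\beta,\omega)$ of $(\alpha,\eta)$,
\[
\Phi_{e_I}(\alpha)=A_I^{\beta,\omega}(X_1,\dots,X_r)\,.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:factor}, $\Phi_{e_J}(x)$ depends only on $x|_J$, so it defines a function $\Phi_J$ on $V_J$. By Lemma~\ref{lem:rules}(i), this function takes the same value at two points if, for every effective split $\{K,L\}$ of $J$, they have the same non-zero sign on $e_K$. We show by induction on $|J|$ that
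\begin{equation}\label{eq:claim}
\Phi_J(x)=A_J^{x,\omega}\qquad\text{for general }x\in V_J\,.
\end{equation}
If $J=\{j\}$, then $V_J=0$ and both sides equal $X_j$.

Let $|J|\geq2$, let $x$ be general, and follow $\Phi_J$ along the half-line $x+su_J$, $s\geq0$. For an effective split $\{K,L\}$ of $J$, we have
\begin{equation}\label{eq:halfline}
(x+su_J)(e_K)=x(e_K)-s\,\omega(e_K,e_L)\,,\qquad x(e_K)\neq0\,.
\end{equation}
For large $s$, by \eqref{eq:small1}, this has the sign of $-\eta(e_K,e_L)=\eta(e_J,e_K)$. Hence $\Phi_J(x+su_J)=\Phi^*_{e_J}=0$ for large $s$.

The value of $\Phi_J$ can change only where one of the functions \eqref{eq:halfline} vanishes. The function attached to $\{K,L\}$ vanishes for some $s>0$ exactly when $x(e_K)$ and $\omega(e_K,e_L)$ have the same sign, that is, when $\epsilon_{K,L}(x)\neq0$. In that case $\epsilon_{K,L}(x)=-\sgn x(e_K)$, and the vanishing occurs at the point $w=\pi_{K,L}(x)$.

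By Lemma~\ref{lem:projection}(ii), the only elements $<e_J$ on which $w$ vanishes are $e_K$ and $e_L$. So different splits give different points $w$, and Lemma~\ref{lem:rules}(ii) applies at each of them. The sign of \eqref{eq:halfline} is $\sgn x(e_K)$ before $w$ and the opposite after $w$. Therefore the value of $\Phi_J$ just before $w$, minus its value just after $w$, is
\[
-\sgn x(e_K)\,\big[\Phi_K(w|_K),\Phi_L(w|_L)\big]=\epsilon_{K,L}(x)\,\big[A_K^{w|_K,\omega},A_L^{w|_L,\omega}\big]\,.
\]
Here we used the induction hypothesis, which holds at $w|_K$ and $w|_L$ for general $x$ by Lemma~\ref{lem:projection}(i). Adding these differences, we find that $\Phi_J(x)$ is the right-hand side of \eqref{eq:recursion}. This proves \eqref{eq:claim}.

Finally, choose a general $x\in V_I$ close to $\beta$. Then $A_I^{x,\omega}=A_I^{\beta,\omega}$ by Lemma~\ref{lem:generic}(i). By \eqref{eq:small2}, the points $x$ and $\alpha$ have the same non-zero sign on $e_K$ for every effective split $\{K,L\}$ of $I$, so $\Phi_I(x)=\Phi_I(\alpha)$. The result follows from \eqref{eq:claim}.
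\end{proof}

\subsection{The general case}\label{sec:general}
We return to the setting of \S\ref{sec:scattering}. Given a $\gamma$-generic point $\theta$ and a multiset $\Gamma=\{\gamma_1,\dots,\gamma_r\}$ with sum $\gamma$, define $\eta$ and $\alpha$ as in \S\ref{sec:main}.

\begin{theorem}\label{thm:scattering}
Suppose that $[\fg_m,\fg_n]=0$ whenever $\langle m,n\rangle=0$. For every small generic perturbation $(\beta,\omega)$ of $(\alpha,\eta)$ and all $Y_n\in\fg_n$, we have
\[
P^\theta_\Gamma\big((Y_n)_n\big)=\frac{1}{|\Aut\Gamma|}\,A_I^{\beta,\omega}(Y_{\gamma_1},\dots,Y_{\gamma_r})\,.
\]
\end{theorem}

\begin{proof}
Let $R=\Q[\tau_1,\dots,\tau_r]/(\tau_1^2,\dots,\tau_r^2)$ and $\tau_J=\prod_{j\in J}\tau_j$. Consider the Lie subalgebra
\[
\fh=\bigoplus_{\emptyset\neq J\subset I}\tau_J\,\fg_{\gamma_J}\subset R\otimes_\Q\fg\,.
\]
It has two gradings: the summand indexed by $J$ has degree $\gamma_J\in N$, and degree $e_J\in\cN$. With the second grading, it satisfies the assumption of Proposition~\ref{prop:squarefree}.

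For $\theta'\in M_\R$, define $q(\theta')\in\cM_\R$ by $q(\theta')(e_i)=\theta'(\gamma_i)$. The three subalgebras of $\fh$ defined by $\theta'$ for the first grading are those defined by $q(\theta')$ for the second. So any $h\in\exp\fh$ has the same factorization in both cases, and
\begin{equation}\label{eq:twogradings}
\Phi_n(\theta')=\sum_{J:\ \gamma_J=n}\Phi_{e_J}(q(\theta'))\qquad\text{for }\theta'\in n^\perp\,.
\end{equation}

Put $\sigma_n=\sum_{i:\,\gamma_i=n}\tau_i$. By Proposition~\ref{prop:universal}(i), we can choose $h$ whose initial data for the first grading are $\Phi^*_n=\sigma_nY_n$. If $\gamma_J=n$, then $q(\langle n,-\rangle)=\eta(e_J,-)$, so \eqref{eq:twogradings} gives $\sigma_nY_n=\sum_{\gamma_J=n}\Phi^*_{e_J}$. Comparing the coefficients of the monomials $\tau_J$, we obtain $\Phi^*_{e_j}=\tau_jY_{\gamma_j}$, and $\Phi^*_{e_J}=0$ for $|J|\geq2$.

The only subset $J$ with $\gamma_J=\gamma$ is $I$, and $q(\theta)=\alpha$. Hence \eqref{eq:twogradings} and Proposition~\ref{prop:squarefree} give
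\[
\Phi_\gamma(\theta)=\Phi_{e_I}(\alpha)=\tau_I\,A_I^{\beta,\omega}(Y_{\gamma_1},\dots,Y_{\gamma_r})\,.
\]
On the other hand, \eqref{eq:universal} applied to $\fh$ gives
\[
\Phi_\gamma(\theta)=\sum_{\Gamma'}\Big(\prod_n\sigma_n^{m_{\Gamma'}(n)}\Big)P^\theta_{\Gamma'}\big((Y_n)_n\big)\,,
\]
where $\Gamma'$ runs over the multisets with sum $\gamma$. If $\Gamma'\neq\Gamma$, then $m_{\Gamma'}(n)>m_\Gamma(n)$ for some $n$, and the product vanishes. If $\Gamma'=\Gamma$, the product is $|\Aut\Gamma|\,\tau_I$. Comparing the two expressions proves the theorem.
\end{proof}

\begin{remark}
Condition \eqref{eq:small2} was used only to apply Lemma~\ref{lem:rules}(i) at the end of the proof of Proposition~\ref{prop:squarefree}. It is therefore needed only for splits with $[\fg_{\gamma_K},\fg_{\gamma_L}]\neq0$. This covers the formulation of smallness in \cite[Theorem 4.24]{AB}, where $\alpha$ and $\beta$ are required to lie in a common wall for $\fh$. By Remark~\ref{rem:compare}, we thus recover both \cite[Theorem 4.22]{AB} and \cite[Theorem 4.24]{AB}.
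\end{remark}

\section{The flow tree formula for DT invariants}\label{sec:DT}

We recall the wall-crossing formula in \S\ref{sec:wcf}, and prove Theorem~\ref{thm:main} in \S\ref{sec:end}.

\subsection{The stability scattering diagram}\label{sec:wcf}
Let $(Q,W)$ be as in the introduction. For $\theta\in n^\perp$, a representation of $Q$ of dimension $n$ is $\theta$-semistable if $\theta$ is non-positive on the dimension vector of every subrepresentation. Such representations have a coarse moduli space \cite{King}, on which the trace of $W$ is a regular function. For $n$-generic $\theta$, the invariant $\Omega_n^\theta(y,t)$ is the signed Hodge polynomial of the vanishing cycle cohomology of this function, with coefficients in the intersection complex. It is zero if there is no stable representation. We refer to \cite{DM20} for details, and follow the normalization of \cite[\S5.2]{AB}.

Fix $\gamma\in N^+$, and write $|n|$ for the sum of the coordinates of $n$. Let
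\[
\fg=\bigoplus_{n\in N^+,\ |n|\leq|\gamma|}\Q(y,t)\,z^n\,,\qquad [z^m,z^n]=\kappa(\langle m,n\rangle)\,z^{m+n}\,,
\]
where the bracket is $\Q(y,t)$-bilinear and $z^{m+n}=0$ if $|m+n|>|\gamma|$. The only property of DT invariants that we need is the wall-crossing formula, in the following form.

\begin{theorem}[Bridgeland, Davison--Meinhardt]\label{thm:wcf}
There is a consistent scattering diagram $\phi$ for $\fg$ such that $\phi(\fd)_n=\bOm^\theta_n\,z^n$ whenever $|n|\leq|\gamma|$ and $\theta$ is an $n$-generic point of the wall $\fd$.
\end{theorem}

This is the stability scattering diagram of \cite[Theorems 1.1 and 6.5]{Bridgeland}. Its refined form, stated here, relies on the results of \cite{DM15,DM20}; see also \cite[\S7.1]{DMa}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
Let $g=g_\phi$. By Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:wcf}, we have $\Phi_n(\theta')=\bOm_n^{\theta'}z^n$ for every $n$-generic $\theta'$. Since $\kappa(0)=0$, the Lie algebra $\fg$ satisfies the assumption of Theorem~\ref{thm:scattering}. In particular, $[\fg_m,\fg_{n-m}]\neq0$ implies $\langle n,m\rangle\neq0$. By Lemma~\ref{lem:rules}(i), $\Phi_n$ is therefore constant on a neighborhood of the attractor point in $n^\perp$, and so
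\[
\Phi^*_n=\bOm^*_n\,z^n\,.
\]
By homogeneity, \eqref{eq:universal} is then the expansion \eqref{eq:expansion}, with the universal coefficients given by
\[
F^\theta_r(\gamma_1,\dots,\gamma_r)\,z^\gamma=|\Aut\Gamma|\;P^\theta_\Gamma\big((z^n)_n\big)\,.
\]
By Theorem~\ref{thm:scattering}, the right-hand side equals $A_I^{\beta,\omega}(z^{\gamma_1},\dots,z^{\gamma_r})$. In this flow tree map, each interior vertex $v$ of a tree $T\in\cT_I$ contributes the sign $\epsilon^{\beta,\omega}_{T,v}$ and, through the bracket, the factor $\kappa(\eta(e_{v'},e_{v''}))$. This is the formula of Theorem~\ref{thm:main}. \qed

\end{document}
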